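\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{K\"ahler and quasi-K\"ahler groups of positive deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a K\"ahler group of deficiency one is the orbifold fundamental group of a curve of genus one, settling the case
left open by Kotschick~\cite{K2}. We also determine all quasi-K\"ahler groups of positive deficiency, and hence all one-relator
groups that are fundamental groups of smooth quasi-projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Gromov~\cite{G} and of Green and Lazarsfeld~\cite{GL} that the fundamental group of a compact
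K\"ahler manifold rarely has a presentation with few relations; see~\cite{ABCKT} for background on these K\"ahler groups.
The relevant invariant is the deficiency, the largest value of the number of generators minus the number of relators
in a finite presentation. The obvious K\"ahler groups of positive deficiency are the orbifold fundamental groups
\begin{equation}\label{e:orb}
\langle a_1,b_1,\ldots,a_g,b_g,x_1,\ldots,x_s \mid x_1^{m_1},\ldots,x_s^{m_s},\ [a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_s\rangle
\end{equation}
of compact curves of genus $g\geq 1$. Here and below $s\geq 0$ and $m_j\geq 2$. Two theorems go a long way towards showing
that there are no others. The first concerns the first $\ell^2$-Betti number.
\begin{thm}[Gromov~\cite{G}, see also~\cite{ABR,ABCKT}]\label{t:G}
A K\"ahler group $\Gamma$ with $b_1^{(2)}(\Gamma)>0$ surjects with finite kernel onto the orbifold fundamental group of a compact curve.
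\end{thm}
This applies to all groups of deficiency at least two, and for them the conclusion can be sharpened:
\begin{thm}[Kotschick~\cite{K2}]\label{t:K}
The K\"ahler groups of deficiency at least two are exactly the groups~\eqref{e:orb} with $g\geq 2$.
\end{thm}
In deficiency one $b_1^{(2)}$ may vanish, as it does for knot groups, for mapping tori of free groups and for the Baumslag--Solitar groups.
This case was left open in~\cite{K2}. It is explained there, and again in~\cite{K3}, that the classification would go through if a certain
finitely generated normal subgroup were known to be of type $FP_2$. This finiteness is automatic for coherent groups, which were treated by
Biswas and Mj~\cite{BM1} in the course of their classification of one-relator K\"ahler groups. By work of Jaikin-Zapirain and
Linton~\cite{JL} it also holds for groups that satisfy the Atiyah conjecture. We shall remove all such assumptions:
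\begin{thm}\label{t:main1}
A group of positive deficiency is K\"ahler if and only if it is one of the groups~\eqref{e:orb} with $g\geq 1$.
In particular, the K\"ahler groups of deficiency one are exactly the orbifold fundamental groups of curves of genus one.
\end{thm}

Our starting point is the idea by which Kotschick~\cite{K1} excluded three-manifold groups. The Albanese map factors through the classifying space
of the fundamental group, so its image is a curve when that space has small dimension, and the curve can then be played off against
duality. In the present setting, as in~\cite{BM1,K2}, the idea takes the following form:
{\it A group of deficiency one with $b_1^{(2)}=0$ has a two-dimensional classifying space. If the group is K\"ahler, then the Albanese
curve uses up both dimensions, and none is left for the fibre.}

Dimensions of groups do not add in general extensions, and this is where $FP_2$ is needed. We obtain it from the following tool,
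whose proof uses only the formal properties of von Neumann dimension.
\begin{prop}\label{p:fp}
Let $K$ be the two-complex of a finite presentation of a group $\Gamma$. Assume that the boundary operator is injective on the square-summable
$2$-chains of the universal covering $\widetilde K$. Then every finitely generated normal subgroup of infinite index in $\Gamma$ is of type $FP_2$.
\end{prop}
For knot-like groups and their commutator subgroups this conclusion is due to Kochloukova~\cite{Ko}, who used Novikov rings.
For Theorem~\ref{t:main1} we need it when the quotient is a surface group.

The same strategy works for non-compact manifolds, where new groups appear. A quasi-K\"ahler manifold is the complement $U=X\setminus D$
of a possibly empty normal crossings divisor in a connected compact K\"ahler manifold, and its fundamental group is called a
quasi-K\"ahler group. All smooth connected quasi-projective varieties are of this form. Restrictions on the Alexander polynomials of their
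fundamental groups were found by Dimca, Papadima and Suciu~\cite{DPS}. The three-manifold groups among them were studied by Friedl and Suciu~\cite{FS}
and by Biswas and Mj~\cite{BM2}, and the free products of cyclic groups by Cogolludo-Agust\'in and Elduque~\cite{CE}.
We give the complete list in positive deficiency:
\begin{thm}\label{t:main2}
A group is quasi-K\"ahler and of positive deficiency if and only if it is one of the following:
\begin{enumerate}
\item[(i)] a group~\eqref{e:orb} with $g\geq 1$;
\item[(ii)] a free product $F_r\star\Z_{m_1}\star\cdots\star\Z_{m_s}$, where $F_r$ is free of rank $r\geq 1$;
\item[(iii)] a group $\langle z,a_1,\ldots,a_r,x_1,\ldots,x_s \mid a_iza_i^{-1}=z^{\epsilon_i},\ x_j^{m_j}=z\rangle$, with $r\geq 0$ and $\epsilon_i=\pm 1$.
\end{enumerate}
Each of these is the fundamental group of a smooth quasi-projective variety.
\end{thm}
This yields the non-compact version of the classification of one-relator K\"ahler groups in~\cite{BM1,K2}:
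\begin{cor}\label{c:one}
A one-relator group is quasi-K\"ahler if and only if it is the fundamental group of a smooth quasi-projective variety, if and only if it is one of
\begin{gather*}
\langle a_1,b_1,\ldots,a_g,b_g\mid ([a_1,b_1]\cdots[a_g,b_g])^m\rangle \ , \qquad F_r\star\Z_m \ , \\
\langle x,y\mid x^m=y^n\rangle \ , \qquad \langle a,x\mid ax^ma^{-1}=x^{\pm m}\rangle \ ,
\end{gather*}
with $g,m,n\geq 1$ and $r\geq 0$.
\end{cor}

In Section~\ref{s:proofs} we begin with Proposition~\ref{p:fp}, deduce Theorem~\ref{t:main1}, and then turn to the non-compact case.
There we use Arapura's theorem on cohomology jump loci~\cite{A} to find a map to a curve. We also need an additional argument,
based on the monodromy theorem, to deal with mapping tori of free groups. Section~\ref{s:disc} comments on the scope of the method.

\section{Proofs}\label{s:proofs}

Let $N$ be a group. We use the following properties of the von Neumann dimension of closed $N$-invariant subspaces of the spaces $\ell^2(N)^n$;
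see~\cite[Section~1.1]{L}. One has $\dim\ell^2(N)^n=n$, and only the zero subspace has dimension zero. Dimension is preserved by bounded
injective equivariant maps with dense image, and by twisting the action with an automorphism of $N$. It is continuous for closures of increasing unions,
and $\dim\overline{V+W}+\dim (V\cap W)=\dim V+\dim W$. We put
$$
\delta(V,W)=\dim V-\dim(V\cap W)=\dim\overline{V+W}-\dim W \ .
$$
This number vanishes if and only if $V\subset W$, and it does not increase when $W$ is enlarged. Moreover,
\begin{align}
\delta(V,W)&\leq\delta(V',W) \quad\textrm{if } V\subset\overline{V'+W} \ , \label{e:d1}\\
\delta(V,W\cap W')&\leq\delta(V,W)+\delta(V,W') \ . \label{e:d2}
\end{align}
The first inequality follows from the second expression for $\delta$. The second follows from the dimension formula for the subspaces $V\cap W$ and $V\cap W'$ of $V$.

\begin{proof}[Proof of Proposition~\ref{p:fp}]
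Let $N$ be the normal subgroup and $Q=\Gamma/N$. We shall fill the cycles in a Cayley graph of $N$ approximately, in two ways, after moving them
far out in two opposite directions of $Q$. Uniqueness of fillings will then force them to bound close to where they started.

Give $Q$ the left-invariant word metric defined by the generators of the presentation, and write $B(q,R)$ for its closed balls. The vertices of $\widetilde K$ are the elements
of $\Gamma$. For a finite set $S\subset Q$ let $K_S\subset\widetilde K$ consist of the cells all of whose vertices project into $S$.
This subcomplex is $N$-invariant and $N$-cocompact, and $K_S\cap K_T=K_{S\cap T}$.

All Hilbert spaces below are subspaces of the space of square-summable $1$-chains of $\widetilde K$ supported on finitely many $N$-orbits of edges, and
dimensions are taken over $N$. The hypothesis implies:
\begin{itemize}
\item[($*$)] the closed span of the boundaries of the $2$-cells in $n$ distinct $N$-orbits has dimension $n$.
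\end{itemize}
Let $V(S)$ be the closed span of the boundaries of the $2$-cells of $K_S$. By ($*$) and the dimension formula, $V(S)\cap V(T)$ has
the same dimension as its subspace $V(S\cap T)$. Therefore
\begin{equation}\label{e:cap}
V(S)\cap V(T)=V(S\cap T) \ .
\end{equation}

As $N$ is finitely generated, $\widetilde K$ contains a non-empty connected $N$-invariant and $N$-cocompact subgraph $Y$. As $N$ is normal, each translate
$\gamma Y$ has the same properties, and depends only on the image $q$ of $\gamma$ in $Q$. Let $Z_q$ be the closed span of the
finite $1$-cycles in $\gamma Y$. Every finite cycle bounds in $\widetilde K$, so the union of the spaces $Z_1\cap V(B(1,R))$ is dense in $Z_1$. Thus
$$
\varepsilon(R)=\delta\big(Z_1,V(B(1,R))\big)\longrightarrow 0 \quad\textrm{as } R\to\infty \ .
$$
Translation by $\gamma$ is unitary, and is equivariant up to an automorphism of $N$. Hence we also have $\delta(Z_q,V(B(q,R)))=\varepsilon(R)$ for all $q\in Q$.

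We claim that there is an $R_0$ such that
\begin{equation}\label{e:move}
Z_q\subset\overline{Z_{q'}+V(B(q,R_0))} \quad\textrm{whenever $q$ and $q'$ are at distance one.}
\end{equation}
By translation we may assume that $q=1$, and that $q'$ is the image of an element $y$ which is a generator or the inverse of one.
Since $N$ acts freely and $yY$ is connected, there is an $N$-equivariant map $\phi\colon Y\to yY$ sending vertices to vertices and edges to edge paths.
For the vertices $v$ of $Y$ choose, equivariantly, finite $1$-chains $h(v)$ in $\widetilde K$ with $\partial h(v)=\phi(v)-v$. For each edge $e$ of $Y$ the chain
$e-\phi(e)+h(\partial e)$ is a cycle, and we choose, again equivariantly, a finite $2$-chain $c(e)$ that it bounds. Then $z=\phi(z)+\partial c(z)$
for every finite cycle $z$ in $Y$. There are finitely many $y$ and finitely many orbits of edges, so all the $c(e)$ lie in $K_{B(1,R_0)}$ for some $R_0$.
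This proves~\eqref{e:move}.

Now let $R\geq R_0$ and $n>2R$. Since $Q$ is infinite, it contains a geodesic segment $q_{-n},\ldots,q_n$ with $q_0=1$. Put
$$
S_{\pm}=B(q_{\pm n},R)\cup\bigcup_{i=0}^{n}B(q_{\pm i},R_0) \ .
$$
Iterating~\eqref{e:move} gives $Z_1\subset\overline{Z_{q_{\pm n}}+V(S_\pm)}$. By~\eqref{e:d1},
$$
\delta(Z_1,V(S_\pm))\leq\delta(Z_{q_{\pm n}},V(S_\pm))\leq\varepsilon(R) \ .
$$
The ball $B(q_{\pm n},R)$ is disjoint from $S_\mp$ because $n>2R$. If $B(q_i,R_0)$ meets $B(q_{-j},R_0)$ with $i,j\geq 0$, then $i+j\leq 2R_0$, so one of
$i$ and $j$ is at most $R_0$. Thus $S_+\cap S_-$ is contained in the ball $B=B(1,2R_0)$, which does not depend on $R$.
From~\eqref{e:cap} and~\eqref{e:d2} we obtain $\delta(Z_1,V(B))\leq 2\varepsilon(R)$. Letting $R$ tend to infinity, we conclude that $Z_1\subset V(B)$.

Let $z$ be a finite integral cycle in $Y$. Write $z=\partial(c'+c'')$ with finite integral $2$-chains, where $c'$ lies in $K_B$ and $c''$ involves
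no $2$-cell of $K_B$. Then $\partial c''$ lies in $V(B)$, and also in the closed span of the boundaries of the cells in finitely many orbits outside $K_B$.
By ($*$) these two spaces meet trivially, and so $z=\partial c'$. Choose an $N$-equivariant retraction $\psi$ from the union of $Y$ and the one-skeleton of $K_B$
onto $Y$, sending edges to edge paths. Then $z=\psi(\partial c')$. We have shown that
$$
C_2(K_B;\Z)\stackrel{\psi\partial}{\longrightarrow}C_1(Y;\Z)\longrightarrow C_0(Y;\Z)\longrightarrow\Z\longrightarrow 0
$$
is exact. The three chain groups are finitely generated free $\Z N$-modules, so $N$ is of type $FP_2$.
\end{proof}

A presentation with more generators than relators has a two-complex $K$ with $\chi(K)\leq 0$. It follows that a group of positive deficiency has $b_1>0$,
and, by passing to coverings of $K$, that its finite index subgroups have positive deficiency. The next lemma is well known; see Hillman~\cite{H}.
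\begin{lem}\label{l:asph}
Let $K$ be a finite presentation complex for $\Gamma$ with $\chi(K)\leq 0$. If $b_1^{(2)}(\Gamma)=0$, then $\chi(K)=0$, the hypothesis of
Proposition~\ref{p:fp} holds, and $K$ is aspherical.
\end{lem}
\begin{proof}
Since $\Gamma$ is infinite, $0\geq\chi(K)=b_2^{(2)}(\widetilde K)-b_1^{(2)}(\Gamma)=b_2^{(2)}(\widetilde K)\geq 0$. So $\widetilde K$ has no non-zero
square-summable $2$-cycles. In particular $H_2(\widetilde K;\Z)=0$, and $\widetilde K$ is contractible.
\end{proof}

By a curve $C$ we shall mean a smooth connected complex algebraic curve. Its orbifold fundamental groups are the groups~\eqref{e:orb}, with $g\geq 0$, if $C$ is compact.
Otherwise they are the groups $F_r\star\Z_{m_1}\star\cdots\star\Z_{m_s}$ with $r=b_1(C)$. If such a group is infinite, then it has a normal subgroup of finite index which is
the fundamental group of a compact curve of positive genus in the first case, and a non-trivial free group in the second.

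\begin{lem}\label{l:ext}
Let $1\to N\to\Gamma\to Q\to 1$ be exact, with $\Gamma$ of positive deficiency, $N$ finitely generated and non-trivial, and $Q$ an infinite orbifold
fundamental group of a curve $C$. Then $\Gamma$ is torsion-free with Euler characteristic zero, $C$ is not compact, and $N$ is free.
Moreover, either $N\cong\Z$, or $Q$ is virtually cyclic.
\end{lem}
\begin{proof}
Suppose that $N$ is finite. A finite index subgroup of its centraliser in $\Gamma$ is a central extension of a free or orientable surface group by a finite Abelian group $A$.
This extension splits over a subgroup of finite index: in the surface case its class in $H^2=A$ is killed by passing to index $\vert A\vert$. Hence $\Gamma$ has a finite index subgroup
$\Delta=\Z_p\times Q'$, with $p$ a prime dividing $\vert N\vert$ and $Q'$ a free or surface group. With coefficients in $\Z_p$, the K\"unneth formula gives
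$b_2(\Delta)\geq 1+b_1(Q')=b_1(\Delta)$. But a presentation complex of $\Delta$ with $\chi\leq 0$ shows that $b_2(\Delta)\leq b_1(\Delta)-1$.
So $N$ is infinite.

A group with an infinite finitely generated normal subgroup of infinite index has $b_1^{(2)}=0$, by a theorem of Gaboriau~\cite[Th\'eor\`eme~6.8]{Ga}.
By Lemma~\ref{l:asph}, $\Gamma$ has cohomological dimension at most two and Euler characteristic zero, and in particular is torsion-free. By Proposition~\ref{p:fp}, $N$ is of type $FP_2$.
Its cohomological dimension $d$ is $1$ or $2$, so $N$ is of type $FP$, and $H^d(N;\Z N)\neq 0$; see~\cite[Section~VIII.6]{Br}.

Let $P\subset Q$ be a closed orientable surface group of positive genus if $C$ is compact, and an infinite cyclic group otherwise. Let $e\in\{2,1\}$ be its dimension,
and let $H\subset\Gamma$ be its preimage. Since $N$ is of type $FP$, the module $H^d(N;\Z H)$ is a direct sum of copies of $H^d(N;\Z N)$ that $P$ permutes freely and transitively.
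The Hochschild--Serre spectral sequence and Poincar\'e duality for $P$ now give, as in~\cite{Bi},
$$
H^{d+e}(H;\Z H)\cong H^e\big(P;H^d(N;\Z H)\big)\cong H_0\big(P;H^d(N;\Z H)\big)\cong H^d(N;\Z N)\neq 0 \ .
$$
Thus $d+e\leq 2$, that is, $d=e=1$. So $C$ is not compact, and by Stallings's theorem $N$ is free, of rank $k$ say. The preimage in $\Gamma$ of a free subgroup of rank $l$ and finite index in $Q$
has Euler characteristic $(1-k)(1-l)$. This must vanish, so $k=1$ or $l=1$.
\end{proof}

We recall how such extensions arise geometrically; compare~\cite{Cat}. Let $U=X\setminus D$ be quasi-K\"ahler, and consider a non-constant holomorphic map
from $U$ to a curve that is meromorphic on $X$. After blowing up $X$ outside $U$ and taking the Stein factorisation, we obtain a holomorphic map $\bar f$ with connected
fibres from $X$ onto a compact curve. The image $C=\bar f(U)$ omits only finitely many points. We call $f=\bar f\vert_U\colon U\to C$ the associated {\it fibration}.
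Over the complement $C^0$ of a finite set it is a fibre bundle. Its fibre $F=\bar F\setminus D$, the {\it general fibre}, is a connected quasi-K\"ahler manifold.
The group $\pi_1(U)$ is the quotient of $\pi_1(f^{-1}(C^0))$ by the meridians of the components of the remaining fibres. The meridian of a component of multiplicity $m$ maps to
the $m$-th power of a loop around a puncture of $C^0$. Therefore we have an exact sequence
\begin{equation}\label{e:fib}
1\longrightarrow N\longrightarrow\pi_1(U)\longrightarrow Q\longrightarrow 1 \ ,
\end{equation}
in which $Q$ is an orbifold fundamental group of $C$, and $N$ is the image of $\pi_1(F)$. In particular $N$ is finitely generated. We call it the kernel of the fibration.

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Let $X$ be a compact K\"ahler manifold whose fundamental group $\Gamma$ has positive deficiency. Since $b_1(\Gamma)>0$, the Albanese map $\alpha$ of $X$ is not constant.

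Suppose that $b_1^{(2)}(\Gamma)=0$. By Lemma~\ref{l:asph} a two-complex $K$ is a classifying space for $\Gamma$. The Albanese torus being aspherical,
$\alpha$ is homotopic to a map passing through $K$. If $\omega$ is a K\"ahler form on the torus, then $\alpha^*\omega^2$ is therefore exact. On a compact K\"ahler manifold this semipositive
form can be exact only if it vanishes identically, so $\alpha(X)$ has dimension one. The associated fibration gives a sequence~\eqref{e:fib} with $C$ compact of positive genus.

If instead $b_1^{(2)}(\Gamma)>0$, then Theorem~\ref{t:G} gives such a sequence with $C$ compact and $N$ finite. In both cases $Q$ is infinite, so Lemma~\ref{l:ext} shows that
$N$ is trivial. Thus $\Gamma$ is of the form~\eqref{e:orb}, and $g\geq 1$ because $b_1(\Gamma)>0$.

The converse is standard. An infinite orbifold fundamental group $Q$ of a curve is that of a quotient $C'/G$ of a curve by a finite group.
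By Serre's construction, $G$ acts freely on some simply connected smooth projective variety $W$, and $(C'\times W)/G$ has fundamental group $Q$.
This variety is smooth and quasi-projective, and it is projective if the curve is compact. Finally, the presentation~\eqref{e:orb} has deficiency $2g-1$.
For $g=1$ the deficiency of the group cannot be larger, by Theorem~\ref{t:K}, since its first Betti number is $2$.
\end{proof}

For the non-compact case we need the set $\Sigma$ of characters $\rho\colon\pi_1(U)\to\C^*$ with $H^1(U;\C_\rho)\neq 0$.
Arapura~\cite[Section~V.1]{A} proved the following for quasi-K\"ahler $U$: every irreducible component of $\Sigma$ that has positive dimension and contains the trivial character
is pulled back by a fibration $U\to C$ with $\chi(C)<0$. In the next proof we combine this with the Alexander polynomial, in the manner of~\cite{DPS}.

\begin{lem}\label{l:fib}
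Let $U=X\setminus D$ be quasi-K\"ahler, with fundamental group $\Gamma$ of positive deficiency. Then there is a fibration $U\to C$ with $b_1(C)>0$.
If $b_1(\Gamma)\geq 3$, then there is one with $\chi(C)<0$.
\end{lem}
\begin{proof}
Assume first that $b=b_1(\Gamma)\geq 3$. Adding trivial relators if necessary, we choose a presentation with generators $y_1,\ldots,y_n$ and exactly $n-1$ relators.
Let $T\cong(\C^*)^b$ be the identity component of the character group. For $\rho\in T$ the group $H^1(U;\C_\rho)$ is the middle cohomology of the cellular complex
$$
\C\stackrel{v(\rho)}{\longrightarrow}\C^n\stackrel{A(\rho)}{\longrightarrow}\C^{n-1} \ ,
$$
where $v(\rho)=(\rho(y_i)-1)_i$, and the entries of $A$ are regular functions on $T$. Let $w(\rho)\in\C^n$ be the vector of signed maximal minors of $A(\rho)$.
It spans the kernel of $A(\rho)$ if this matrix has rank $n-1$, and it vanishes otherwise. Hence $w=\theta\cdot v$ for a regular function $\theta$ on $T\setminus\{1\}$ whose zeros lie in $\Sigma$.
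As $b\geq 2$, the function $\theta$ extends to $T$. The matrix $A(1)$ has rank $n-b\leq n-3$, so the differential of $w$ vanishes at $1$. This differential equals $\theta(1)\,dv$,
and $dv\neq 0$ at $1$. Thus $\theta(1)=0$. It follows that $\Sigma$ has a component through $1$ of dimension at least $b-1$, and Arapura's theorem applies.

Now let $b\leq 2$. As $H^1(X;\C)$ injects into $H^1(U;\C)$, either $b_1(X)=2$ or $b_1(X)=0$. In the first case the Albanese map sends $U$ non-trivially to an elliptic curve.
In the second, $H^1(U;\C)=H^0(X,\Omega^1_X(\log D))$; see~\cite[Chapter~4]{PS}. Since $b\geq 1$, there is then a non-zero closed logarithmic form $\eta$ with integral periods,
and $\exp(2\pi i\int\eta)$ is a non-constant map $U\to\C^*$ that is meromorphic on $X$. The base of the associated fibration dominates an elliptic curve or $\C^*$.
It is therefore neither the affine nor the projective line, and so has $b_1>0$.
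\end{proof}

We shall also use that a connected finite covering $p\colon U'\to U$ of a quasi-K\"ahler manifold is quasi-K\"ahler, with $p$ extending holomorphically to the compactifications.
To see this one extends $p$ to a branched covering of $X$ and resolves the singularities.

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Let $\Gamma=\pi_1(U)$ have positive deficiency. Take a fibration $f\colon U\to C$ with $b_1(C)>0$, and consider~\eqref{e:fib}. If $N$ is trivial, then $\Gamma$ is of type (i) or (ii).
Otherwise Lemma~\ref{l:ext} applies, so $\Gamma$ is torsion-free with Euler characteristic zero, $Q=F_r\star\Z_{m_1}\star\cdots\star\Z_{m_s}$, and $N$ is free of rank $k\geq 1$.

Suppose that $k=1$, and let $z$ generate $N$. Then $\Gamma$ is the amalgam over $N$ of the preimages of the $r+s$ cyclic free factors of $Q$.
The preimage of an infinite factor is $\langle z,a_i\mid a_iza_i^{-1}=z^{\pm 1}\rangle$. The preimage of $\Z_{m_j}$ is torsion-free and virtually cyclic. It is therefore infinite cyclic,
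with a generator $x_j$ satisfying $x_j^{m_j}=z$. So $\Gamma$ is of type (iii). Note that this argument does not require $r\geq 1$.

It remains to treat the case $k\geq 2$. Here $Q$ is virtually cyclic and $r\geq 1$, so $Q=\Z$ and $\Gamma=N\rtimes\langle t\rangle$.
We construct, in three steps, a different fibration of $U$ whose kernel is infinite cyclic.

{\it Step 1: a finite covering has $b_1\geq 3$.}
Choose $N_1\subset N$ of index two, and a power $t_1$ of $t$ that normalises it, with positive exponent. Let $U_1\to U$ be the covering with group $\Gamma_1=N_1\rtimes\langle t_1\rangle$.
The general fibre $F_1$ of the fibration associated with $U_1\to U\to C$ is a component of the preimage of a general fibre of $f$. So the kernel of this fibration is $N\cap\Gamma_1=N_1$.
Its base has orbifold fundamental group $\Z$, and hence is $\C^*$. The surjection $H_1(F_1;\C)\to H_1(N_1;\C)$ intertwines the local monodromy around $0$
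with the action of $t_1^{\pm 1}$.

By the monodromy theorem, see~\cite[Chapter~11]{PS}, the eigenvalues of the local monodromy on the homology of the compactified fibre $\bar F_1$ are roots of unity.
The kernel of $H_1(F_1;\C)\to H_1(\bar F_1;\C)$ is spanned by the meridians of the finitely many boundary components, and the monodromy permutes these.
Thus all eigenvalues of $t_1$ on $H_1(N_1;\C)$ are roots of unity.

Now $N/N_1$ acts on $H_1(N_1;\C)$ by an involution, whose eigenspaces have dimensions $k$ and $k-1$. Both are non-zero, and both are preserved by $t_1$, because
$t_1$ normalises $N$. Hence some positive power $t_2$ of $t_1$ fixes a non-zero vector in each, and $b_1(N_1\rtimes\langle t_2\rangle)\geq 3$.
Let $\Gamma_2$ be the normal core of this subgroup in $\Gamma$. It defines a finite Galois covering $p\colon U_2\to U$ with $b_1(U_2)\geq 3$.

{\it Step 2: a fibration of $U_2$ has infinite cyclic kernel, normal in $\Gamma$.}
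Lemma~\ref{l:fib} gives a fibration $f_2\colon U_2\to C_2$ with $\chi(C_2)<0$. Let $N_2$ be its kernel. The quotient $Q_2=\Gamma_2/N_2$ is a non-elementary Fuchsian group
of negative Euler characteristic, while $\Gamma_2$ has Euler characteristic zero. So $N_2$ is not trivial, and $N_2\cong\Z$ by Lemma~\ref{l:ext}.
A conjugate of $N_2$ in $\Gamma$ is a cyclic normal subgroup of $\Gamma_2$. Since $Q_2$ has no non-trivial cyclic normal subgroup, every such conjugate is contained in $N_2$.
Thus $N_2$ is normal in $\Gamma$.

{\it Step 3: this fibration descends to $U$.}
Let $F_2$ be a general fibre of $f_2$, and $\sigma$ a deck transformation of $p$. By Step~2 the restriction of $f_2\circ\sigma$ to $F_2$ is trivial on fundamental groups, so it lifts to the
universal covering of $C_2$, which is a disc. A bounded holomorphic function on $F_2$ extends to $\bar F_2$, and is therefore constant. So $f_2\circ\sigma$ is constant on $F_2$.

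By Lemma~\ref{l:ext} the curve $C_2$ is not compact, so it carries a non-constant regular function $h$. The elementary symmetric functions in the values of $h\circ f_2$ on the fibres of $p$ are
holomorphic on $U$ and meromorphic on $X$. They are constant on each $p(F_2)$, and at least one of them is not constant on $U$. Let $f'\colon U\to C'$ be the fibration
associated with such a function. Then $C'$ is not compact, and $f'$ is constant on each $p(F_2)$.
Choose $F_2$ so that $p(F_2)$ lies in a general fibre $F'$ of $f'$. Being a closed connected hypersurface of $U_2$, the fibre $F_2$ is a component of the smooth hypersurface $p^{-1}(F')$,
and so it is a finite covering of $F'$. Therefore $N_2$ has finite index in the kernel of $f'$. As $\Gamma$ is torsion-free, this kernel is infinite cyclic.
The argument given for $k=1$, applied to $f'$, shows that $\Gamma$ is of type (iii).

Conversely, the groups listed visibly have positive deficiency, and those of types (i) and (ii) were realised in the proof of Theorem~\ref{t:main1}.
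Let $\Gamma$ be of type (iii). It is an amalgam of torsion-free groups over $\langle z\rangle\cong\Z$, and so is torsion-free. The quotient $Q=\Gamma/\langle z\rangle$ is the orbifold
fundamental group of the projective line with $r+1$ punctures and with cone points of orders $m_j$. Let $\Omega$ be the universal covering of this orbifold. We let $\Gamma$ act on $\Omega$ through $Q$, and on $\C$ by
$$
z\cdot u=u+1 \ , \qquad x_j\cdot u=u+1/m_j \ , \qquad a_i\cdot u=\epsilon_i u \ .
$$
These formulae respect the relations. The diagonal action on $\Omega\times\C$ is properly discontinuous, and hence free, so the quotient has fundamental group $\Gamma$.
On $\C/\langle z\rangle=\C^*$ the group $Q$ acts through a finite group of algebraic automorphisms. Choose a torsion-free normal subgroup $Q'\subset Q$ of finite index acting trivially on $\C^*$.
Then $(\Omega\times\C)/\Gamma$ is the quotient of the smooth affine surface $(\Omega/Q')\times\C^*$ by a free algebraic action of $Q/Q'$. It is therefore a smooth affine surface.
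\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:one}]
The groups listed are one-relator groups. Each is finite cyclic or appears in Theorem~\ref{t:main2}, and so is the fundamental group of a smooth quasi-projective variety.

Conversely, let $\Gamma$ be a quasi-K\"ahler one-relator group that is not cyclic. It has positive deficiency, so Theorem~\ref{t:main2} applies.
In a one-relator group all elements of finite order are conjugate into a single finite cyclic subgroup~\cite[Section~4.4]{MKS}. In types (i) and (ii) there are $s$ conjugacy
classes of non-trivial maximal finite subgroups, so $s\leq 1$. This gives the first two families.

In type (iii) the normal subgroup $\langle z\rangle$ has infinite index, since $\Gamma$ is torsion-free and not cyclic. Thus $b_1^{(2)}(\Gamma)=0$, and by Lemma~\ref{l:asph} the one-relator presentation has two generators.
Grushko's theorem, applied to $\Gamma/\langle z\rangle$, gives $r+s\leq 2$. The case $r=2$ is impossible, because $\Gamma$ would surject onto $\Z_2^3$.
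The case $r=0$ gives the third family, and $r=1$ gives the fourth.
\end{proof}

\section{Discussion}\label{s:disc}

\subsection{A proof without Theorem~\ref{t:G}}

Lemma~\ref{l:fib} allows the divisor $D$ to be empty, and then the curve it produces is compact. Together with Lemma~\ref{l:ext} this gives a second proof
that K\"ahler groups of positive deficiency have the form~\eqref{e:orb}. That proof uses Arapura's theorem in place of Theorem~\ref{t:G}, and
applies $\ell^2$-methods only to the presentation complex.

\subsection{Three-manifolds and mapping tori}

The action of a group of type (iii) on $\Omega\times\C$ preserves $\Omega\times\R$, and the quotient of the latter is a non-compact Seifert fibred three-manifold.
So every torsion-free quasi-K\"ahler group of positive deficiency is the fundamental group of a curve or of a Seifert manifold. In~\cite{FS,BM2}
one assumes from the outset that the group comes from a three-manifold. Here that is part of the conclusion.

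For example, suppose that $F_k\rtimes_\varphi\Z$ is quasi-K\"ahler, with $k\geq 2$. This group is torsion-free and non-Abelian with Euler characteristic zero, so it is of type (iii).
The normal subgroup $\langle z\rangle$ meets $F_k$ trivially, and hence centralises it. It follows that a non-zero power of $\varphi$ is an inner automorphism.

\subsection{Two-complexes of positive Euler characteristic}

By Theorem~\ref{t:main1}, a finite aspherical two-complex with $\chi\leq 0$ and K\"ahler fundamental group is homotopy equivalent to a closed orientable surface.
We do not know whether a non-contractible finite aspherical two-complex with $\chi>0$ can have a K\"ahler fundamental group. If $b_1>0$, the argument of~\cite{K1} still produces a fibration
over a curve, but Proposition~\ref{p:fp} is no longer available. Its conclusion already fails for $F_2\times F_2$, which has $\chi=1$: the homomorphism to $\Z$ sending all four generators to $1$
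has a finitely generated kernel that is not of type $FP_2$. Moreover, the construction of Rips~\cite{R} yields finite aspherical two-complexes whose
fundamental groups surject onto a given surface group with infinite finitely generated kernel. To exclude all such groups one would have to use more of the K\"ahler geometry than the
existence of the sequence~\eqref{e:fib}.

\end{document}
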